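\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\BF}{Band}
\DeclareMathOperator{\LB}{LB}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Online BusyTime Minimization for Flexible Arbitrary Jobs\\ on Heterogeneous Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cost of a cloud computation depends on how long its machines stay on. In the BusyTime problem, jobs with release times, deadlines and lengths must be placed on machines of bounded capacity so as to minimize this cost. Constant-competitive online algorithms have so far needed unbounded capacity (span minimization), uniform lengths, or lookahead.

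We determine the competitive ratio of the general problem up to a constant factor. Jobs may have arbitrary lengths and sizes, and machine types may have arbitrary capacities and cost rates. If the longest job is at most $\mu$ times the shortest, and every job can be postponed by an $\eps$ fraction of its own length, the optimal ratio is $\Theta\big(\sqrt{\log(2\min\{\mu,1/\eps\})}\big)$. The algorithm is deterministic and knows neither parameter. The lower bound holds for randomized algorithms with restarts, on identical machines. Thus randomization and restarts gain only a constant factor, whereas any fixed amount of flexibility makes the ratio constant. We also obtain a constant-factor offline approximation for the general problem. Finally, we show that the randomized ratio of span minimization with arbitrary lengths lies between $e$ and $1+e\approx 3.718$, below the deterministic lower bound of $4$.
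\end{abstract}

\section{Introduction}

Energy bills and rental fees in cloud computing grow with the time for which machines are on. The BusyTime problem \cite{KSST,CKM,KK} models this cost. Each job $j$ has a release time $r_j$, a deadline $d_j$, a length $p_j>0$ and a size $w_j>0$. It must run on one machine without interruption, starting between $r_j$ and its \emph{starting deadline} $s_j=d_j-p_j\ge r_j$. There are finitely many machine types, each with a capacity and a positive cost rate, and machines of every type are in unlimited supply. Every job fits on some type. The jobs running together on a machine must have total size at most its capacity. A machine is charged its rate whenever it runs at least one job, and we minimize the total charge. The \emph{classical model} has unit sizes and one type, of capacity $B$ and rate $1$. Its case $B=\infty$ is \emph{span minimization}.

Offline, the classical model is NP-hard even for rigid jobs, that is, jobs with $r_j=s_j$ \cite{WZ}. Chang et al.\ \cite{CKM} gave a $3$-approximation for flexible jobs, and Khandekar et al.\ \cite{KSST} gave a $5$-approximation for one type and arbitrary sizes. Both begin by minimizing the span.

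Online, a job is revealed with all its parameters at its release time. For span minimization, Algorithm Doubler of Koehler and Khuller \cite{KK} is $5$-competitive (see also \cite{RT17}), and Liu and Tang \cite{LT24} proved a deterministic lower bound of $4$. Liu, Khuller and Tang \cite{LKT} recently asked how far randomization and restarts can go beyond deterministic bounds. For span minimization with uniform lengths, they placed the randomized ratio between $1.366$ and $1.443$, and showed that the deterministic ratio with restarts is the golden ratio.

Bounded capacity is harder. Let $\mu$ be the ratio of the largest length to the smallest. For rigid jobs on one machine type, Azar and Vainstein \cite{AV} showed that the deterministic ratio is $\Theta(\sqrt{\log\mu})$. Their adversary is adaptive, and the randomized lower bound of Li et al.\ \cite{LMNP} for known lengths depends on having many resource dimensions. For flexible jobs in the classical model, \cite{KK} gives the ratio $O(\log\mu)$. The known constant ratios for arbitrary lengths require every job to be revealed in advance by at least the \emph{maximum} job length. The best of them is $9$, by Albers and van der Heijden \cite{AH}.

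For heterogeneous machines, two special cases are understood. Rigid jobs admit an offline $O(1)$-approximation and an $O(\mu)$-competitive algorithm \cite{RT20,LT22}. For flexible jobs of unit size and uniform length, Calinescu et al.\ \cite{CDKZ} obtained a competitive ratio below $16$. They set arbitrary lengths aside because of the lower bound of \cite{AV}. We know of no earlier constant-factor approximation, even offline, for flexible jobs of arbitrary lengths on heterogeneous machines.

We treat all of these features together. The answer depends on a single parameter.

\begin{definition}[Slack and rigidity]
The \emph{slack} of an instance is $\eps=\min_j\min\{1,(s_j-r_j)/p_j\}$. Its \emph{rigidity} is $\rho=\min\{\mu,1/\eps\}\ge1$, where $1/0=\infty$.
\end{definition}

\begin{definition}[Competitiveness and restarts]
Let $\opt$ be the optimal offline cost. An online algorithm is \emph{$c$-competitive} if its expected cost is at most $c\cdot\opt$ on every fixed instance. An algorithm \emph{with restarts} \cite{LKT} may abort a job $j$ at no cost and run it again from scratch, on any machine, provided that the final run starts by $s_j$.
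\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] There is a deterministic polynomial-time online algorithm of cost $O(\sqrt{\log 2\rho})\cdot\opt$ for arbitrary lengths, sizes and machine types. It does not know $\mu$ or $\eps$.
\item[(ii)] Fix an integer $B\ge1$, $\mu\ge1$ and $\eps\in[0,1]$, and let $\rho=\min\{\mu,1/\eps\}$. In the classical model, on instances of length ratio at most $\mu$ and slack at least $\eps$, every randomized online algorithm with restarts has competitive ratio $\Omega(\min\{B,\sqrt{\log2\rho}\})$.
\end{enumerate}
\end{theorem}

In the classical model, giving each job its own machine is $B$-competitive. So the bound in (ii) is tight for all $B$, $\mu$ and $\eps$. Table \ref{tab:results} compares our results with earlier ones.

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{|l|l|l|}
\hline
setting (arbitrary lengths) & earlier & this paper\\
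\hline
heterogeneous, online & rigid jobs: $O(\mu)$ \cite{LT22} & $\Theta(\sqrt{\log2\rho})$ (Sections \ref{sec:lb}, \ref{sec:het})\\
\hline
heterogeneous, offline & rigid jobs: $O(1)$ \cite{LT22} & flexible jobs: $O(1)$ (Section \ref{sec:together})\\
\hline
classical, randomized or with restarts & & $\Theta(\min\{B,\sqrt{\log2\rho}\})$ (Sections \ref{sec:lb}, \ref{sec:het})\\
\hline
classical, slack $1$ & $9$ with lookahead \cite{AH} & $18.5$ without lookahead (Section \ref{sec:simple})\\
\hline
span, randomized & between $1.366$ \cite{LKT} and $5$ \cite{KK} & between $e$ and $1+e$ (Section \ref{sec:span})\\
\hline
\end{tabular}
\caption{Bounds for the BusyTime problem with arbitrary lengths}
\label{tab:results}
\end{table}

\begin{itemize}
\item If every window is at least $1.01$ times as long as its job, the general problem has a constant competitive ratio, with no lookahead and no bound on $\mu$. Machines of speed $1.01$ have the same effect on every instance.
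\item The main step is an online algorithm that chooses start times and machine types at a constant-factor loss on \emph{every} instance. The factor $\sqrt{\log2\rho}$ arises only when jobs of one type are assigned to individual machines.
\item Randomization beats every deterministic algorithm for span minimization with arbitrary lengths.
\end{itemize}

For one machine type, the bound $O(\sqrt{\log\mu})$ can also be obtained by combining \cite{KK} and \cite{AV}. What is new in Theorem \ref{thm:main} is the dependence on slack, the treatment of heterogeneous machines, and the lower bound against randomization and restarts. The constant in (i) is large and we have not optimized it. We leave open the exact randomized ratio of span minimization.

\medskip\noindent{\bf Outline of Paper:}
Section \ref{sec:lb} constructs the oblivious adversary. Section \ref{sec:pack} shows how slack helps in assigning jobs to identical machines, starting with a simple case. Section \ref{sec:het} chooses start times and machine types, and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:span} treats unbounded capacity; its lower bound is proved in the appendix.

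\section{Oblivious adversary against bounded capacity}\label{sec:lb}

\subsection{Preparations}

Once job $j$ has a start time $t_j$, its \emph{run} is $[t_j,t_j+p_j)$. For a set $J$ of such jobs, $\spn(J)$ is the measure of the union of their runs, and $\vol(J)=\sum_{j\in J}w_jp_j$. In the classical model, $\opt\ge\vol(J)/B$, and $\opt$ is at least the minimum possible span. A \emph{block} of a finite union of intervals is a maximal interval in it.

The next lemma abstracts the analysis of First Fit by Flammini et al.\ \cite{Fla}.

\begin{lemma}\label{lem:cover}
Let the jobs of $J$ be placed on machines $1,2,\ldots$, and let each job $j$ have an interval $I_j$ of length at most $\alpha p_j$. Suppose that whenever machine $h+1$ is busy at a time $t$, the jobs $j$ on machine $h$ with $t\in I_j$ have total size at least $\beta$. Then the total busy time is at most $\spn(J)+(\alpha/\beta)\vol(J)$.
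\end{lemma}
\begin{proof}
Machine $1$ is busy for at most $\spn(J)$. Integrating the hypothesis over $t$ shows that $\beta$ times the busy time of machine $h+1$ is at most $\alpha$ times the volume on machine $h$. Sum over $h$.
\end{proof}

For example, in the classical model, take jobs with fixed runs in order of non-increasing length, and put each on the first machine where it fits. A job on machine $h+1$ intersects $B$ jobs on machine $h$ that are at least as long. Let $I_j$ be the run of $j$ extended by $p_j$ on both sides. Lemma \ref{lem:cover} gives
\begin{equation}\label{eq:offline}
\opt\le\spn(J)+3\vol(J)/B .
\end{equation}

\subsection{Lower bound}

As in \cite{AV}, the adversary releases bursts of jobs of increasing lengths. The adversary of \cite{AV} ends a burst after observing the algorithm. Ours ends it at a random step, chosen so that every step is equally important in expectation.

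\begin{definition}\label{def:inst}
Let $1\le g\le B$ be an integer, and put $K=g^2$, $b=\lfloor B/g\rfloor$, $\delta=2^{-K-3}$ and $R=2^K$. Let $X_0,\ldots,X_{R-1}$ be independent, with $\Pr[X_t=k]=2^{-k}/g$ for $k=1,\ldots,K$, and $X_t=0$ otherwise. Round $t$ consists of steps $k=1,\ldots,X_t$. Step $k$ releases $b$ jobs of length $2^k$, with release time $t+2\delta2^k$ and starting deadline $t+3\delta2^k$.
\end{definition}

These instances have slack $\delta$ and length ratio less than $2^K$. The starting deadline of each step precedes the release of the next step. All jobs of round $t$ start in $[t,t+\frac12)$.

\begin{lemma}\label{lem:lb}
We have $\E[\opt]\le8R$, and every deterministic online algorithm with restarts has expected cost at least $gR/6$.
\end{lemma}
\begin{proof}
Start each job at its release. The span is at most $R+2^K=2R$. The expected volume divided by $B$ is at most
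\[
R\sum_{k=1}^K\frac{2^{-k}}{g}\cdot\frac bB\cdot2^{k+1}\le 2R .
\]
Now \eqref{eq:offline} gives the first claim.

For the algorithm, we count only the final run of each job. Its machine is fixed once the job's starting deadline has passed. A job of round $t$ and step $k$ \emph{marks} its machine at the integers $u=t,\ldots,t+2^k-1$. The job runs throughout $[u+\frac12,u+1)$ for each such $u$. So the cost is at least $D/2$, where $D$ is the number of marked pairs (machine, integer).

Call a machine \emph{old at $t$} if a job of an earlier round marks it at $t$. Let $N_t$ be the number of these machines. Then $D\ge\sum_tN_t$.

Let $Y_t=2^{X_t}$ if $X_t\ge1$ and some job of step $X_t$ is on a machine that is not old at $t$. Otherwise let $Y_t=0$. In the first case, pick one such job and the $Y_t$ pairs that it marks. Pairs picked in different rounds are distinct, since otherwise the machine would be old in the later round. Hence $D\ge\sum_tY_t$.

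Condition on $X_0,\ldots,X_{t-1}$. This determines the machines that are old at $t$. Let $S$ be the set of steps whose jobs all go to old machines when $X_t=K$. All jobs of round $t$ run at time $t+\frac12$, so $|S|b\le N_tB$. Since $b\ge B/(2g)$, we get $|S|\le2gN_t$. The jobs of step $k$ are placed for good before step $k+1$ could be released, so they are placed in the same way when $X_t=k$. Therefore
\[
\E[Y_t\mid X_0,\ldots,X_{t-1}]=\sum_{k\notin S}\frac{2^{-k}}g\,2^k=\frac{K-|S|}g\ge g-2N_t .
\]
It follows that $3\E[D]\ge\sum_t\E[Y_t+2N_t]\ge gR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
For $\rho<16$ the trivial bound $1$ suffices. Otherwise let $g=\min\{B,\lfloor\sqrt{\log_2\rho-3}\rfloor\}$. Then $2^{K+3}\le\rho$, so the instances of Definition \ref{def:inst} have length ratio at most $\mu$ and slack at least $\eps$. Averaging Lemma \ref{lem:lb} over the random choices of the algorithm (Yao's principle) shows that its ratio is at least $g/48$.
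\end{proof}

\section{Online packing with advance notice}\label{sec:pack}

The adversary succeeds because short jobs fill the open machines just before a long job appears. Slack allows the algorithm to reverse this order. It can commit to a job some time before starting it, with a notice proportional to the job's length. A long job then reserves its place before the much shorter jobs that overlap it.

\subsection{A simple case}\label{sec:simple}

\begin{theorem}\label{thm:simple}
A $c$-competitive algorithm for span minimization yields a $(3c+3.5)$-competitive algorithm for the classical model on instances of slack $1$.
\end{theorem}
\begin{proof}
Run the span algorithm on copies of the jobs with the same windows and doubled lengths. When it starts the copy of $j$, at time $\tau_j$, fix the run of $j$ to be $[\tau_j+p_j,\tau_j+2p_j)$. At that moment, assign $j$ to the first machine where this run fits.

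In an optimal schedule, each run can be extended to twice its length within its window. This extends each block of the union of the runs by at most its own length on either side. So the copies can be scheduled with span at most $3\opt$, and our runs have (expected) span at most $3c\opt$.

Suppose that $j$ goes to machine $h+1$. Then its run meets the runs of $B$ jobs $f$ on machine $h$ with $\tau_f\le\tau_j$. For each of them, $\tau_j+p_j<\tau_f+2p_f$ and $\tau_f+p_f<\tau_j+2p_j$. The first inequality gives $p_j<2p_f$, and hence $\tau_j+2p_j<\tau_f+4p_f$. The second gives $\tau_j+p_j>\tau_f+p_f/2$. So the run of $j$ lies in $I_f=[\tau_f+p_f/2,\tau_f+4p_f)$. Apply Lemma \ref{lem:cover} with $\alpha=3.5$ and $\beta=B$.
\end{proof}

With Doubler ($c=5$) the ratio is $18.5$. With the randomized algorithm of Section \ref{sec:span} it is below $14.66$.

\subsection[Banded First Fit]{Banded First Fit $\BF^g$}

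We now allow shorter notice and arbitrary sizes. In this subsection machines have capacity $1$, sizes lie in $(0,1]$, and jobs with fixed runs are presented one at a time.

\begin{definition}
The \emph{class} of job $j$ is the integer $i$ with $2^{i-2}<p_j\le2^{i-1}$. For an integer $g\ge1$, a sequence of jobs is \emph{$g$-ordered} if $f$ is presented before $j$ whenever their runs intersect and $p_f>2^{g^2}p_j$.
\end{definition}

The \emph{cell} $(i,z)$, for integers $i$ and $z$, consists of the jobs of class $i$ that start in $[z2^{i-1},(z+1)2^{i-1})$. Their runs lie in $[z2^{i-1},(z+2)2^{i-1})$. The \emph{band} of a job of class $i$ is $\lfloor i/g\rfloor$. Its \emph{pool} is its band modulo $g+1$. Every cell and every pool has its own list of machines. The split into light and heavy jobs below comes from the Hybrid Algorithm of \cite{AV}. The bands and pools remove the dependence on the number of classes.

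\begin{definition}[$\BF^g$]
A job $j$ is \emph{light} if the jobs of its cell presented so far, including $j$, have total size at most $1/(4g)$. Otherwise it is \emph{heavy}.
\begin{itemize}
\item A heavy job is put on the machines of its cell by Next Fit, as in ordinary bin packing, ignoring time.
\item A light job is put on the first machine of its pool on which the jobs of higher bands assigned so far have total size at most $1/2$ at every time of its run.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:pack}
On a $g$-ordered sequence $J$, algorithm $\BF^g$ respects the capacities, and its busy time is at most $30g\,(\spn(J)+\vol(J))$.
\end{lemma}
\begin{proof}
Suppose that a cell of class $i$ has total size $w$ and contains a heavy job. Then $w>1/(4g)$, so Next Fit uses at most $2w+1\le(4g+2)w$ machines. Each is busy for at most $2^i$, which is less than four times the length of any job of the cell. So the heavy jobs cost at most $(16g+8)\vol(J)$ in total.

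At any time, at most two cells of each class have running jobs. Hence the running light jobs of one band have total size at most $2g/(4g)=1/2$.

Let $f$ and $j$ be in the same pool, with $f$ in a higher band. Their classes differ by at least $(g+1)g-(g-1)=g^2+1$, so $p_f>2^{g^2}p_j$. If their runs intersect, $f$ is therefore presented first. Now fix a pool machine and a time, and let $j$ be a running job of the lowest band. The running jobs of higher bands were all assigned before $j$, so their total size is at most $1/2$. The band of $j$ adds at most $1/2$. Thus the capacity is respected.

If $j$ is on machine $h+1$ of a pool, its run intersects longer jobs on machine $h$ of total size more than $1/2$. The run of $j$ lies in the run of each such job $f$ extended by $p_f$ on both sides. Apply Lemma \ref{lem:cover} to each pool, with $\alpha=3$ and $\beta=1/2$. The light jobs cost at most $(g+1)\spn(J)+6\vol(J)$ in total, and the lemma follows.
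\end{proof}

\section{Online algorithm for heterogeneous machines}\label{sec:het}

\subsection{Preparations}

Scale the rates so that the smallest is $1$, and let $m$ be the least integer such that all rates are at most $2^m$. For $k=0,\ldots,m$, let \emph{type $k$} be a machine type of largest capacity among those of rate at most $2^k$. Denote its capacity by $B_k$, and charge it the rate $2^k$. This never undercharges a schedule, and it at most doubles the optimum. In this section $\opt$ refers to these types. Note that $B_0\le\cdots\le B_m$. Let $\kappa_j=\min\{k:w_j\le B_k\}$.

\begin{definition}
A \emph{plan} gives each job $j$ a feasible start time and a type that is at least $\kappa_j$. If $J_k$ is the set of jobs given type $k$, the cost of the plan is
\[
\Lambda=\sum_{k=0}^m2^k\big(\spn(J_k)+\vol(J_k)/B_k\big).
\]
\end{definition}

Lemma \ref{lem:pack} will turn a plan into a schedule. To use it, we give job $j$ the \emph{notice} $\lambda_j=\min\{p_j,s_j-r_j\}$, and we say that $j$ \emph{expires} at $\hat s_j=s_j-\lambda_j$. To \emph{dispatch} $j$ at a time $\tau\in[r_j,\hat s_j]$ is to fix its type and the start time $\tau+\lambda_j$. If $j$ has class $i$, its run then lies in $[\tau,\tau+2^i)$.

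\begin{definition}
For $k\ge\kappa_j$, the \emph{price} of $j$ at $k$ is
\[
q_j(k)=w_jp_j\min_{\kappa_j\le h\le k}2^h/B_h .
\]
To dispatch $j$ \emph{at level $k$} is to give it a type $h$ that attains this minimum. The \emph{penalty} of $j$ at $k$ is $\pi_j(k)=q_j(k-1)-q_j(k)\ge0$ for $k>\kappa_j$, and $\pi_j(\kappa_j)=\infty$.
\end{definition}

For $k\ge\kappa_j$ we have
\begin{equation}\label{eq:price}
q_j(k)\le2^kp_j\qquad\text{and}\qquad q_j(k)=q_j(m)+\sum_{h>k}\pi_j(h).
\end{equation}

\subsection{Motivation}

By \eqref{eq:price}, each level $k$ poses a span minimization problem with penalties. One may buy time at rate $2^k$, and one pays $\pi_j(k)$ for each job that does not fit in the time bought. Such decompositions are familiar from buy-at-bulk network design \cite{GMM,GP}. We solve the problem of each level with one rent-or-buy counter per class, and each purchase has twice the necessary length, as in Doubler.

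Offline, one could now run each job at the highest level that has room for it. Online this is impossible. When level $k$ has room for a job, we do not know whether a higher level will have room later. Running the job now may incur a price that is far too high, and waiting may lose the opportunity.

Our algorithm waits, and recreates the lost opportunity when the job expires. It then also runs the most urgent similar jobs, up to a budget; earliest-deadline filling is also used in \cite{CDKZ}. Suppose that the same opportunity must be recreated again before a suitable new purchase. Then these urgent jobs have expired without reaching a higher level. They would have paid their prices in any case, and we charge the repetition to them.

\subsection[Level Batch]{Level Batch $\LB$}

The \emph{events} are the releases and expiries of the jobs. They are handled one at a time, in time order. At equal times releases come first, and expiries follow in order of release. A job is \emph{active} from its release event through its expiry event. It remains active after being dispatched.

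The algorithm keeps a horizon $H_k$ for each level $k$, and a counter $Z_{k,i}$ for each level $k$ and class $i$. The operation \textsc{Update} at time $t$ is the following. For every active job $j$, of class $i$ say, and every $k\ge\kappa_j$ with $H_k\ge t+2^i$, it declares $j$ \emph{covered at $k$}. This status is permanent. The \emph{level} of a job is the highest $k$ at which it is covered so far. The algorithm is given as Algorithm \ref{alg:lb}.

\begin{algorithm}[h]
\caption{Level Batch: $\LB$}\label{alg:lb}
\algrenewcommand\algorithmicprocedure{\textbf{Upon}}
\algtext*{EndProcedure}\algtext*{EndIf}\algtext*{EndFor}
\begin{algorithmic}[1]
\State $H_k\gets-\infty$ and $Z_{k,i}\gets0$ for all $k,i$;
\Procedure{the release of a job}{}
  \State \textsc{Update};
\EndProcedure
\Procedure{the expiry of a job $j$ of class $i$ at time $t$}{}
  \For{each $k\ge\kappa_j$ at which $j$ is not covered}
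    \State $Z_{k,i}\gets Z_{k,i}+\pi_j(k)$;
    \If{$Z_{k,i}\ge2^{k+i}$}
      \State $Z_{k,i}\gets0$ and $H_k\gets t+2^{i+1}$; \Comment{a \emph{$(k,i)$-purchase}}
    \EndIf
  \EndFor
  \State \textsc{Update};
  \If{$j$ has not been dispatched}
    \State $k\gets$ the level of $j$; dispatch $j$ at level $k$;
    \If{$H_k<t+2^i$} \Comment{a \emph{$(k,i)$-batch} with \emph{flag job} $j$}
      \State $F\gets\emptyset$; \Comment{the \emph{fill jobs} of the batch}
      \For{each active undispatched job $f$ of class $i$ and level $k$, in order of expiry}
        \If{$\sum_{f'\in F}q_{f'}(k)<2^{k+i}$}
          \State add $f$ to $F$ and dispatch $f$ at level $k$;
        \EndIf
      \EndFor
    \EndIf
  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

Since $\pi_j(\kappa_j)=\infty$, every job is covered at $\kappa_j$ by the end of its expiry event. So every job is dispatched in time. Let $\ell_j$ be the final level of $j$, which may exceed the level at which $j$ was dispatched. Put $Q=\sum_jq_j(\ell_j)$. The \emph{weight} of a $(k,i)$-purchase or a $(k,i)$-batch is $2^{k+i}$.

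\begin{lemma}\label{lem:disjoint}
Call $[t+2^i,t+2^{i+1})$ the \emph{second half} of a $(k,i)$-purchase made at time $t$. For each $k$, the horizon $H_k$ never decreases, and the second halves of all purchases of level $k$ are pairwise disjoint.
\end{lemma}
\begin{proof}
The job that causes the purchase was active at the previous event, and \textsc{Update} did not cover it at $k$. So $H_k<t+2^i$ just before the purchase. Hence $H_k$ increases, and all earlier second halves of level $k$ end before $t+2^i$.
\end{proof}

The resets of $Z_{k,i}$ divide the jobs that add to this counter into consecutive \emph{$(k,i)$-groups}. A group is \emph{closed} if its last job causes a purchase. Only the last $(k,i)$-group can fail to be closed. The weight of a group $G$ is
\[
\min\Big\{2^{k+i},\ \sum_{j\in G}\pi_j(k)\Big\}.
\]
Let $W$ be the total weight of all groups. A closed group has the same weight as its purchase, so the purchases have total weight at most $W$.

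\begin{lemma}\label{lem:groups}
We have $W\le33\opt$ and $Q\le33\opt$.
\end{lemma}
\begin{proof}
Let $Q_0=\sum_jq_j(m)$. If $k>\ell_j$, then $j$ belongs to a group of level $k$ and does not cause its purchase. In any group, the penalties of the jobs that cause no purchase sum to at most the weight of the group. So \eqref{eq:price} gives $Q\le Q_0+W$. It suffices to prove that $Q_0+W\le33\opt$.

Fix an optimal schedule, and let $k^*_j\ge\kappa_j$ be the type on which it runs $j$. A machine of type $k$ carries volume at most $B_k$ times its busy time. Hence $\sum_jq_j(k_j^*)\le\opt$. Let $O_k$ be the set of times at which some machine of type at least $k$ is busy. Summing a geometric series for each machine gives $\sum_k2^k|O_k|\le2\opt$.

First consider the groups, of any level $k$, in which every job has $k_j^*<k$. A job belongs to at most one group of each level. By \eqref{eq:price}, these groups have total weight at most
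\[
\sum_j\sum_{k>k_j^*}\pi_j(k)=\sum_jq_j(k_j^*)-Q_0\le\opt-Q_0 .
\]

In every other group, of level $k$ say, choose a job with $k_j^*\ge k$ as its \emph{witness}. Assign the group to the block of $O_k$ that contains the optimal run of the witness. Fix $k$ and a block $[a,b)$ of $O_k$, and put $L=b-a$. We show that the groups of level $k$ assigned to this block have total weight at most $16\cdot2^kL$. Summing over blocks and levels then gives $32\opt$, which finishes the proof.

A witness has length at most $L$, so its class satisfies $2^i<4L$. For each class, set aside the last group assigned to the block. These groups have total weight at most $2^k\sum_{i:\,2^i<4L}2^i\le8\cdot2^kL$.

Let $G$ be any remaining group, with class $i$ and witness $j$. It is closed, by a purchase at some time $t$. We have $t\ge\hat s_j\ge s_j-p_j\ge a-p_j$, so $t+2^i\ge a$. Some later $(k,i)$-group is assigned to the same block. Let $f$ be its witness. Job $f$ expires after the purchase of $G$, and it is not covered at $k$ before its expiry. That purchase covers at $k$ every active job of class $i$ that fits on type $k$. So $f$ is released after the purchase, and $t\le r_f\le b-p_f$. Since $2^{i+1}<8p_f$, we get $t+2^{i+1}\le b+7L$.

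Thus the second half of the purchase of $G$, which has length $2^i$, lies in $[a,b+7L)$. By Lemma \ref{lem:disjoint}, the remaining groups of all classes together have weight at most $8\cdot2^kL$.
\end{proof}

\begin{lemma}\label{lem:batches}
The total weight $A$ of all batches is at most $8W+Q$.
\end{lemma}
\begin{proof}
Say that a $(k',i')$-purchase \emph{dominates} the pair $(k,i)$ if $k'\ge k$ and $i'\ge i-1$. If $H_{k'}\ge t+2^i$ at a time $t$ for some $k'\ge k$, then the purchase that set $H_{k'}$ dominates $(k,i)$.

Fix $(k,i)$, and let $x_1,x_2,\ldots$ be the events at which $(k,i)$-batches occur. The flag job of $x_1$ is covered at $k$, so a dominating purchase occurs no later than $x_1$. Charge the first batch to it. For $h\ge2$, if a dominating purchase occurs after $x_{h-1}$ and no later than $x_h$, charge the batch of $x_h$ to that purchase.

Suppose that there is no such purchase. Let $t$ be the time of $x_{h-1}$. At the \textsc{Update} of that event we have $H_k<t+2^i$, because a batch occurs. We also have $H_{k'}<t+2^i$ for all $k'>k$, because the flag job has level $k$. By the first paragraph,
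\begin{equation}\label{eq:quiet}
\text{no job of class $i$ becomes covered at any $k'\ge k$ in the events from $x_{h-1}$ to $x_h$.}
\end{equation}
So the flag job $j$ of $x_h$ already had level $k$ before $x_{h-1}$. At $x_{h-1}$ it was active and undispatched, yet it was not taken as a fill job. Hence the set $F$ of fill jobs of $x_{h-1}$ satisfies $\sum_{f\in F}q_f(k)\ge2^{k+i}$, and all jobs of $F$ expire before $j$. By \eqref{eq:quiet}, they all have final level $k$. Charge the batch of $x_h$ to the terms $q_f(\ell_f)$ of $Q$ with $f\in F$.

A job is a fill job at most once, so the charges of the last kind total at most $Q$. A $(k',i')$-purchase is charged at most once for each pair that it dominates. It therefore receives at most
\[
\sum_{k\le k'}\ \sum_{i\le i'+1}2^{k+i}\le8\cdot2^{k'+i'} . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:plan}
On every instance, $\LB$ produces a plan of cost $\Lambda\le1205\opt$.
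\end{theorem}
\begin{proof}
The volume part of $\Lambda$ is the sum of the prices of the jobs at the levels at which they are dispatched. A job that is not a fill job is dispatched at its final level, so these jobs contribute at most $Q$. By \eqref{eq:price}, a fill job of a $(k,i)$-batch has price at most $2^{k+i-1}$. So the fill jobs of this batch contribute at most $\frac32\cdot2^{k+i}$. The volume part is thus at most $Q+\frac32A$.

Let $U_k$ be the union, over all $i$, of the intervals $[t,t+2^{i+1})$ for the $(k,i)$-purchases and $[t,t+2^i)$ for the $(k,i)$-batches, where $t$ is the time of the event. Then $\sum_k2^k|U_k|\le2W+A$. A job dispatched at level $k$ runs inside $U_k$ and has type at most $k$. Hence
\[
\sum_h2^h\spn(J_h)\le\sum_h2^h\sum_{k\ge h}|U_k|\le2(2W+A).
\]
By Lemmas \ref{lem:batches} and \ref{lem:groups}, $\Lambda\le Q+4W+\frac72A\le\frac92Q+32W\le1205\opt$.
\end{proof}

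\subsection{From plans to schedules}\label{sec:together}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Run $\LB$. When it dispatches a job with type $k$, let $\rho'$ be the rigidity of the set of jobs released so far. Let $g$ be the least of $1,2,4,\ldots$ with $2^{g^2}\ge2\rho'$. Present the job at once to a copy of $\BF^g$ that is reserved for the pair $(k,g)$. This copy uses its own machines of type $k$, with sizes divided by $B_k$. The algorithm is online and runs in polynomial time.

We claim that each copy receives a $g$-ordered sequence. Consider the moment at which it receives its last job. The jobs released by then have length ratio at most $2^{g^2-1}$, or they have slack at least $2^{1-g^2}$. In the first case there is nothing to check. In the second case, let $f$ and $j$ be jobs of the copy with intersecting runs and $p_f>2^{g^2}p_j$. Let $\tau_f$ and $\tau_j$ be their dispatch times. Then $\lambda_f\ge2^{1-g^2}p_f>2p_j$, while
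\[
\tau_f+\lambda_f<\tau_j+\lambda_j+p_j\le\tau_j+2p_j .
\]
So $\tau_f<\tau_j$, which proves the claim.

By Lemma \ref{lem:pack}, the schedule is feasible, and the copies with parameter $g$ together cost at most $30g\Lambda$. Since $\rho'\le\rho$, every $g$ that is used is at most $2\sqrt{\log_22\rho}$. These values are distinct powers of two, so the total cost is at most $120\sqrt{\log_22\rho}\cdot\Lambda$. Theorem \ref{thm:plan} completes the proof.
\end{proof}

\begin{corollary}
The following hold for arbitrary lengths, sizes, windows and machine types.
\begin{enumerate}
\item[(i)] The offline problem has a polynomial-time $O(1)$-approximation.
\item[(ii)] For $0<\delta\le1$, an online algorithm whose machines have speed $1+\delta$ can achieve cost $O(\sqrt{\log(2/\delta)})$ times the optimal cost at speed $1$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), compute the plan of $\LB$. Present the jobs of each type to $\BF^1$ in order of non-increasing length. This sequence is $1$-ordered, so the cost is at most $30\Lambda$. For (ii), dividing all lengths by $1+\delta$ gives an instance of slack at least $\delta$, and it does not increase the optimum.
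\end{proof}

\section{Randomized online algorithm for unbounded capacity}\label{sec:span}

When $B=\infty$ the ratio is constant, and randomization improves the constant. Liu, Khuller and Tang \cite{LKT} stretch each active period by a random factor. For arbitrary lengths, we instead round each active period up to a randomly shifted geometric grid, as in online bidding \cite{CKNY}.

\begin{definition}[Grid]
Draw $\Gamma$ uniformly from $[0,1)$. For $x>0$, let $\langle x\rangle$ be the least number of the form $e^{n+\Gamma}$, $n\in\mathbb Z$, that is at least $x$. Keep a horizon $H$, initially $-\infty$.
\begin{itemize}
\item Start a waiting job $j$ as soon as the current time $t$ satisfies $t+p_j\le H$.
\item If a job $f$ reaches $s_f$ and cannot be started by the first rule, call it a \emph{flag job}, set $H\gets s_f+\langle p_f\rangle$, and apply the first rule. Such jobs are handled one at a time.
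\end{itemize}
\end{definition}

\begin{theorem}\label{thm:grid}
Grid is $(1+e)$-competitive for span minimization with arbitrary lengths.
\end{theorem}
\begin{proof}
The horizon never decreases, and every run lies in the \emph{extension} $[s_f,s_f+\langle p_f\rangle)$ of some flag job $f$. Fix a block $[a,b)$ of an optimal schedule, and put $L=b-a$. Consider the flag jobs that this schedule runs in the block. They satisfy $s_f\ge a$ and $p_f\le L$. Those of their extensions that end by $b$ have a union of measure at most $L$.

Let $f$ and $f'$ be two of these flag jobs whose extensions end after $b$, with $f$ flagged first. From then on $H>b\ge r_{f'}+p_{f'}$. If $f'$ were released later, it would start at its release and would not be a flag job. So $f'$ was waiting when $f$ was flagged, and it was not started. This means that $p_{f'}>\langle p_f\rangle$.

The lengths of these extensions are therefore distinct grid values, each at most $\langle L\rangle$. Their sum is at most $\frac e{e-1}\langle L\rangle$. Since $\ln(\langle L\rangle/L)$ is uniform on $[0,1)$, we have $\E\langle L\rangle=(e-1)L$. So the block accounts for expected cost at most $(1+e)L$.
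\end{proof}

\begin{theorem}\label{thm:e}
No randomized online algorithm for span minimization with arbitrary lengths has competitive ratio less than $e$.
\end{theorem}

\appendix
\section{Oblivious adversary against unbounded capacity}

The construction repeats the hard distribution for online bidding \cite{CKNY} on shrinking time scales. This way of repeating a single phase follows Bienkowski et al.\ \cite{Bie}.

\begin{proof}[Proof of Theorem \ref{thm:e}]
Fix $\beta>1$ and integers $K,R\ge1$. Put $P=\beta^K$, $C=e(K+1)\ln\beta$ and $M=P(1+C)$. Define $D_R,\ldots,D_1$ in this order by
\[
D_n=M+\sum_{n'>n}\big((K+1)D_{n'}+M\big).
\]
Let $X_1,\ldots,X_R\in\{0,\ldots,K\}$ be independent, with $\Pr[X_n\ge h]=\beta^{-h}$. Let $T_1=0$ and $T_{n+1}=T_n+(X_n+1)D_n+M$. Round $n$ releases jobs $0,\ldots,K$ at time $T_n$. Its job $h$ has length $\beta^h$ and starting deadline $T_n+(h+1)D_n$.

By the choice of $D_n$, we have $T_{R+1}\le T_n+(X_n+2)D_n$. So it is feasible to start the jobs $h\le X_n$ of round $n$ at $T_n$, and all other jobs at $T_{R+1}$. Since $\E[\beta^{X_n}]=1+K(1-1/\beta)\le1+K\ln\beta$, we get
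\[
\E[\opt]\le R(1+K\ln\beta)+P .
\]

Fix a deterministic algorithm, and condition on $X_1,\ldots,X_{n-1}$. We show that its expected cost during $[T_n,T_{n+1})$ is at least $C/\beta$. Consider its schedule when $X_n=K$. For $h=0,\ldots,K$, let
\[
V_h=[\,T_n+(h+1)D_n+P,\ \ T_n+(h+1)D_n+M\,).
\]
Whenever $X_n\ge h$, the algorithm follows this schedule to the end of $V_h$, and $V_h$ ends by $T_{n+1}$. If the schedule is busy throughout some $V_h$, the expected cost is at least $\beta^{-h}PC\ge C$.

Otherwise, choose an idle time $c_h\in V_h$ for each $h$. Job $h$ of the round is complete by $c_h$. Set $h_0=0$. Given $h_a\le K$, let $y_a\ge h_a$ be the largest index of a job of the round that is complete by $c_{h_a}$, and set $h_{a+1}=y_a+1$. The sequence ends at $K+1$. For $a\ge1$, job $y_a$ is not complete at the idle time $c_{h_{a-1}}$, so it runs between $c_{h_{a-1}}$ and $c_{h_a}$. The runs of the jobs $y_a$ are thus disjoint, and the run of $y_a$ is paid for whenever $X_n\ge h_a$. Using $x\ge e\ln x$, the expected cost is at least
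\[
\sum_a\beta^{y_a-h_a}=\frac1\beta\sum_a\beta^{h_{a+1}-h_a}\ge\frac{e\ln\beta}\beta\sum_a(h_{a+1}-h_a)=\frac C\beta .
\]

By Yao's principle, every randomized algorithm has ratio at least $(RC/\beta)/(R(1+K\ln\beta)+P)$. Let $R\to\infty$, then $K\to\infty$, and finally $\beta\to1$.
\end{proof}

\end{document}
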